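\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:inf}}
\newtheorem*{thmB}{Theorem \ref{thm:bound}}
\newtheorem*{thmC}{Theorem \ref{thm:flow}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\vN}{\mathsf{N}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vW}{\mathsf{W}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Walls, dilatations and flows]{Dynamics of veering triangulations: short proofs for walls, dilatations and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

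\begin{abstract}
Agol and Tsang classified the infinitesimal components of the flow graph of a veering triangulation. They used the classification to bound the number of tetrahedra in terms of the normalized dilatation, and to construct pseudo-Anosov flows without perfect fits on Dehn fillings. We give short, mutually independent proofs of all three results. The classification follows from a count of faces and the bound from a product formula. The flow is built inside the tetrahedra, with no branched surface and no collapsing.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Veering triangulations first appeared in Agol's work \cite{Ago11} on pseudo-Anosov mapping tori, where they served to make effective a finiteness theorem of Farb, Leininger and Margalit \cite{FLM11}. They have since become a standard combinatorial model for pseudo-Anosov flows. Agol and Gu\'eritaud obtained a veering triangulation from a flow without perfect fits (see \cite{LMT21}). Schleimer and Segerman were the first to go the other way, by building a dynamic pair \cite{SS23} in the sense of Mosher \cite{Mos96}.

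Agol and Tsang \cite{AT24} approached both subjects through the flow graph $\Phi$ of Landry, Minsky and Taylor \cite{LMT20}. They determined how $\Phi$ can fail to be strongly connected, and drew two applications from the answer. In this paper we simplify the proofs of all three statements. The first is the structure theorem \cite[Theorem 3.5]{AT24}.

\begin{thmA}
The infinitesimal components of $\Phi$ are exactly the infinitesimal cycles of walls. The remaining vertices form one strongly connected component, which sends an arrow to every infinitesimal component.
\end{thmA}

The original proof sorts tetrahedra into thirteen types, grows a wall one quadrilateral at a time, and uses a strict angle structure to show that the growth stops. We keep its idea of counting faces in two ways, but we never have to build a wall.

The first application \cite[Theorem 4.1]{AT24} repaired a gap in \cite{Ago11}, at the price of a weaker bound. We recover the bound $\frac{P^9-1}{2}$ that Agol first claimed, and somewhat more.

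\begin{thmB}
Let $M$ be the punctured mapping torus of a pseudo-Anosov homeomorphism of $S_{g,n}$ whose dilatation satisfies $\lambda^{2g-2+\frac23 n}\le P$. Then $M$ has a veering triangulation with $N$ tetrahedra, where
\[
N\le 3P^6\log P\le \frac{P^9-1}{2}\le \frac{P^9-1}{2}\left(\frac{2\log P^9}{\log(2P^{-9}+1)}-1\right).
\]
\end{thmB}

The last expression is the bound of \cite{AT24}. Tsang \cite{Tsa23} has proved the sharper bound $\frac12P^6$, by a case analysis that finds special Eulerian circuits in the dual graph. Our proof needs no circuit. Its product formula is a multiplicative version of his observation that the Euler characteristic of the fiber determines the height of an Eulerian circuit.

The second application is \cite[Theorem 5.1]{AT24}.

\begin{thmC}
Let $M$ have a veering triangulation with ladderpole curves $l=(l_i)$, and let $s=(s_i)$ be slopes with $|\langle s_i,l_i\rangle|\ge2$ for all $i$. Then the Dehn filling $M(s)$ carries a transitive pseudo-Anosov flow. The cores $c_i$ of the filling solid tori are closed orbits, $c_i$ is $|\langle s_i,l_i\rangle|$-pronged, and the flow has no perfect fits relative to $\{c_i\}$.
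\end{thmC}

Agol and Tsang thicken a subgraph of $\Phi$ into flow boxes, collapse two families of complementary regions, and exclude perfect fits by studying the branch locus of a branched surface. More recently, Barthelm\'e, Fenley and Mann \cite{BFM25} obtained expansive flows from loom spaces; their construction does not fill the cusps. We instead draw each tetrahedron as a quadrilateral in a rectangle, and let the flow run straight from its top to its bottom. The invariant foliations are the horizontal and vertical lines. Transitivity and the absence of perfect fits then take a paragraph each.

Several ingredients come from earlier work. The rectangles are Gu\'eritaud's \cite{Gue16}. Frankel, Schleimer and Segerman \cite{FSS19} recovered them from an abstract veering triangulation by another method. Drawing the edges as disjoint diagonals is an idea from \cite{LMT21}, where the flow is given in advance. Our subdivision of intervals into thirds reflects a remark in \cite{AT24} that the flow graph has leading eigenvalue $3$. The filling is a form of Fried's surgery \cite{Fri83}.

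Throughout, pseudo-Anosov flows are topological. Every transitive topological pseudo-Anosov flow is orbit equivalent to a smooth one, by a theorem of Shannon \cite{Sha21} extended to singular flows in \cite[Section 5.5]{AT24}. The conclusions of Theorem \ref{thm:flow} are invariant under orbit equivalence, so its smooth version follows exactly as in \cite{AT24}. That smoothing theorem does not involve veering triangulations. We neither reprove nor simplify it, and none of our proofs uses it.

The paper is organized as follows. Section \ref{sec:background} sets up the picture of a tetrahedron. Sections \ref{sec:inf}, \ref{sec:finite} and \ref{sec:flow} prove the three theorems and can be read in any order. Section \ref{sec:questions} lists two questions.

{\bf Notational conventions.}
\begin{itemize}
\item $M$ is the interior of a compact, connected, oriented $3$-manifold with torus boundary components.
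\item An edge may occur several times in one face or tetrahedron. We treat the occurrences separately.
\item Directed edges of the flow graph are called arrows.
\end{itemize}

\section{Background: veering triangulations} \label{sec:background}

\begin{defn}
An ideal triangulation $\Delta$ of $M$ is \emph{transverse taut} if its faces are cooriented (upwards) as follows. Each tetrahedron has two top faces, which share its \emph{top edge}, and two bottom faces, which share its \emph{bottom edge}. Each edge is the top edge of exactly one tetrahedron and the bottom edge of exactly one.

It is \emph{veering} if the edges are colored so that the four \emph{side edges} of each tetrahedron, seen from above and read counterclockwise from an endpoint of the top edge, are red, blue, red, blue. A tetrahedron is a \emph{fan} if its top and bottom edges have the same color, and a \emph{toggle} otherwise.
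\end{defn}

Draw each tetrahedron from above as a quadrilateral with vertices $\vN,\vW,\vS,\vE$ on the four sides of a rectangle. The top edge is $\vN\vS$ and the bottom edge is $\vW\vE$. Red edges have positive slope and blue edges have negative slope. See Figure \ref{fig:tet}. The horizontal and vertical orders of the vertices are determined up to a half turn.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \shift/\hw/\he/\col in {0/1.6/2.4/red, 6.5/2.4/1.6/blue}{
\begin{scope}[xshift=\shift cm]
\draw[gray] (0,0) rectangle (4,4);
\draw[red,thick] (0,\hw) -- node[above left]{$p$} (2.5,4);
\draw[red,thick] (1.5,0) -- node[below right]{$q$} (4,\he);
\draw[blue,thick] (0,\hw) -- node[below left]{$x$} (1.5,0);
\draw[blue,thick] (2.5,4) -- node[above right]{$y$} (4,\he);
\draw[\col,thick,dashed] (0,\hw) -- node[pos=0.75,below]{$b$} (4,\he);
\draw[red,thick] (1.5,0) -- node[pos=0.72,left]{$a$} (2.5,4);
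\node[left] at (0,\hw) {$\vW$}; \node[right] at (4,\he) {$\vE$};
\node[above] at (2.5,4) {$\vN$}; \node[below] at (1.5,0) {$\vS$};
\end{scope}}
\end{tikzpicture}
\caption{A fan and a toggle with red top edge. For a blue top edge, reflect and exchange the colors.}
\label{fig:tet}
\end{figure}

Each face has two edges of one color, which meet at its \emph{apex}, and an \emph{odd} edge of the other color. One edge at the apex, the \emph{wide} edge, spans the width of the face. The other, the \emph{tall} edge, spans its height. Which is which depends only on the colors and the orientation, so the two tetrahedra containing a face draw it in the same way. We call the tall and odd edges \emph{narrow}, and we list the wide edge of a face first.

We always label a tetrahedron as in Figure \ref{fig:tet}, with top edge $a$, bottom edge $b$, and side edges $p,q$ of the color of $a$. Its faces are
\[
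\text{top: } (p;a,x),\ (q;a,y); \qquad\qquad \text{bottom: } (b;p,y),\ (b;q,x).
\]
In the top faces, $x$ and $y$ are odd. In the bottom faces, $x$ and $y$ are odd for a fan, while $p$ and $q$ are odd for a toggle. The wide edge of a face is the bottom edge of the tetrahedron above it, and the tall edge is the top edge of the tetrahedron below it. Consequently:
\begin{itemize}
\item[$(*)$] Going down either side of an edge $e$, we meet a face in which $e$ is wide, then finitely many faces in which it is odd, and finally a face in which it is tall.
\end{itemize}
In particular, $e$ has degree $4$ if and only if it is never odd.

A \emph{dual path} is a sequence of faces in which each step goes from a top face of a tetrahedron to a bottom face. A step $(p;a,x)\to(b;q,x)$ is \emph{branching}, and a step $(p;a,x)\to(b;p,y)$ is \emph{anti-branching}. The anti-branching steps define a permutation $\sigma$ of the faces.

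\begin{defn}[\cite{LMT20}, oriented as in \cite{AT24}]
The \emph{flow graph} $\Phi$ has the edges of $\Delta$ as vertices. Each tetrahedron contributes a \emph{vertical} arrow $a\to b$ and two \emph{slanted} arrows $x\to b$ and $y\to b$.
\end{defn}

The rest of this section is needed only in Section \ref{sec:flow}. Let $O$ be an end of an edge $e$. Exactly one face has wide edge $e$ and apex $O$; write $e^-$ for its tall edge. Likewise exactly one face has tall edge $e$ and apex $O$. Thus $e\mapsto e^-$ permutes the ends of edges. Its cycles are the \emph{ladderpoles}.

\begin{lemma} \label{lem:toggle}
Every ladderpole contains the bottom edge of a toggle.
\end{lemma}

\begin{proof}
Suppose that the tetrahedra $t_0,t_1,\dots$ above $e,e^-,e^{--},\dots$ are all fans. Label $t_0$ so that $e=b$, $e^-=p$, and $x$ is the third edge at $O$. The face $(p;a,x)$ is a bottom face of $t_1$. So $x$ is also the side edge of $t_1$ at $O$ with the color opposite to $e$, and it is odd in a top face of $t_1$. Repeating this, we climb one side of $x$ forever, which contradicts $(*)$.
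\end{proof}

The link $T$ of an end of $M$ is a torus triangulated by the tips of the tetrahedra. Its edges are the corners of faces, and the corners at apexes make up the ladderpoles. Every other corner contains a vertical or a horizontal ray from its vertex; we call it a \emph{vertical} or \emph{horizontal rung} accordingly.

A tip at $\vN$ or $\vS$ has two vertical rungs, and a ladderpole edge in a top face. A tip at $\vW$ or $\vE$ has two horizontal rungs, and a ladderpole edge in a bottom face. Hence the ladderpoles cut $T$ into parallel annuli, the \emph{ladders}, which are alternately vertical and horizontal (compare \cite{FG13}). Figure \ref{fig:tet} also shows the following.
\begin{itemize}
\item[(L1)] A downward path in $T$ can change ladders only by passing from a horizontal ladder to a vertical one. Inside a ladder, it advances along both ladderpoles in the direction from $e^-$ to $e$.
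\item[(L2)] At a vertex $e$ of $T$, the vertical rungs and the ladderpole edge leading to $e^-$ lie on one side of the edge $e$. The horizontal rungs and the other ladderpole edge lie on the other side.
\end{itemize}
The \emph{ladderpole curve} of the end is the union of the cores of the vertical ladders, oriented downwards.

\section{Infinitesimal components of the flow graph} \label{sec:inf}

\subsection{Columns and walls}

A strongly connected component of $\Phi$ is \emph{infinitesimal} if an arrow enters it from another component. The vertical arrows form disjoint cycles, which we call \emph{columns}. A column is \emph{thin} if all its edges have degree $4$. By $(*)$, this says exactly that no slanted arrow starts in it.

A \emph{wall} of width $w\ge2$ \cite[Definition 3.3]{AT24} is an array of tetrahedra $t_{i,j}$, where $1\le i\le w+1$ and $j\in\mathbb Z/h$, with the following property. For $2\le i\le w$, the bottom edge of $t_{i,j}$ is the top edge of $t_{i,j+1}$, and it occurs as a side edge only in $t_{i-1,j'}$ and $t_{i+1,j'}$, once in each. Here $j'=j$ for odd $i$ and $j'=j+1$ for even $i$. The columns through these edges are the \emph{infinitesimal cycles} of the wall.

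Such columns are thin. Conversely, the tetrahedra of a thin column and those flanking its edges form a wall of width $2$. So the infinitesimal cycles of walls are precisely the thin columns.

\subsection{Classification of infinitesimal components}

\begin{lemma} \label{lem:reach}
Every vertex of $\Phi$ can be reached from any edge $e$ of degree greater than $4$.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices reachable from $e$. It is a union of columns. So in every tetrahedron, $a\in V$ if and only if $b\in V$, and both lie in $V$ if $x$ or $y$ does.

\emph{Step 1: if the odd edge of a face lies in $V$, then all three edges do.} View the face as a top face $(p;a,x)$. Since $x\in V$, both narrow edges lie in $V$. In the tetrahedron above the face, one of them has an arrow to the wide edge.

\emph{Step 2: every column in $V$ receives a slanted arrow from $V$.} Only the column of $e$ needs an argument. On some side of $e$, take the lowest face $(p;a,x)$ in which $e=x$ is odd. In the next face $(b;q,x)$ the edge $x$ is tall, so the tetrahedron between them is a toggle. Step 1, applied in turn to $(p;a,x)$, $(b;p,y)$ and $(q;a,y)$, gives $p,y,q\in V$. The tetrahedron below $(b;q,x)$ has top edge $e$ and a slanted arrow from $q$.

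\emph{Step 3: no face has exactly one edge in $V$.} By Step 1, that edge would be wide or tall. Let $\cW$ and $\cT$ be the sets of faces of these two kinds. For $f=(p;a,x)$ and $\sigma f=(b;p,y)$, we have
\[
f\in\cW\iff\sigma f\in\cT,\qquad\qquad \sigma f\in\cW\implies f\in\cT.
\]
Indeed, both sides of the equivalence say that $p\in V$ and $b\notin V$. For the implication, $b\in V$ gives $a\in V$, and $p\notin V$ gives $x\notin V$ by Step 1. The equivalence shows that $|\cW|=|\cT|$. So the implication is an equivalence too, and $\sigma$ exchanges $\cW$ and $\cT$.

Suppose that $f=(p;a,x)\in\cT$. Then $x\notin V$, and $y\notin V$ because $\sigma f\in\cW$. So neither slanted arrow into $b$ comes from $V$. The face $\sigma^2f$ lies in $\cT$ and contains $b\in V$, so $b$ is its tall edge. We may therefore repeat the argument in the tetrahedron below $b$, and so on around the column. This contradicts Step 2. Hence $\cT$ and $\cW$ are empty.

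\emph{Step 4: no face has exactly two edges in $V$.} By Step 1, such a face is $(p;a,x)$ with $p,a\in V$ and $x\notin V$. The face $(b;q,x)$ contains $b\in V$. By Step 3 it also has exactly two edges in $V$, so $x$ is odd in it as well. Repeating this contradicts $(*)$.

Thus every face has all or none of its edges in $V$. Any two faces of a tetrahedron share an edge and $M$ is connected, so $V$ contains every edge.
\end{proof}

\begin{thm} \label{thm:inf}
The infinitesimal components of $\Phi$ are exactly the infinitesimal cycles of walls. The remaining vertices form one strongly connected component, which sends an arrow to every infinitesimal component.
\end{thm}

\begin{proof}
No arrow leaves a thin column, so each thin column is a component. Every other column contains an edge of degree greater than $4$, so by Lemma \ref{lem:reach} these columns form a single component. Every vertex receives slanted arrows, and all slanted arrows start in that component.
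\end{proof}

In the language of \cite{AT24}, the graph of components $\Phi/{\sim}$ is a rooted tree in which the root is joined directly to every other vertex.

\section{Finiteness of layered veering triangulations} \label{sec:finite}

Take a pseudo-Anosov homeomorphism of $S_{g,n}$ with dilatation $\lambda$. Let $S^\circ$ be the surface punctured at its singularities, let $M$ be the mapping torus of its restriction to $S^\circ$, and put $\Lambda=\lambda^{|\chi(S^\circ)|}$.

By \cite{Ago11} and \cite{Gue16}, $M$ has a veering triangulation $\Delta$, with $N$ tetrahedra say, whose lift to the infinite cyclic cover has the following structure.
\begin{itemize}
\item Each edge has a width $w(e)>0$, its horizontal extent in the singular flat metric. In each face, the width of the wide edge is the sum of the other two widths.
\item There are ideal triangulations $\delta_i$ of $S^\circ$, for $i\in\mathbb Z$, where $\delta_{i+1}$ is obtained from $\delta_i$ by passing down through one tetrahedron. Each tetrahedron is used once.
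\item A generator of the deck group takes $\delta_i$ to $\delta_{i+N}$ and multiplies widths by $\lambda$.
\end{itemize}

\begin{lemma} \label{lem:product}
$N\le\Lambda^2\log\Lambda$.
\end{lemma}

\begin{proof}
For a top face $f=(p;a,x)$ of a tetrahedron, put $r(f)=w(b)/w(p)>1$. This depends only on the image of $f$ in $\Delta$. Consider the product of the widths of the $2|\chi(S^\circ)|$ triangles of $\delta_i$. Passing through a tetrahedron multiplies it by the values of $r$ on the two top faces. Going from $\delta_0$ to $\delta_N$, we find
\begin{equation} \label{eq:product}
\prod_{f\in\Delta} r(f)=\Lambda^2 .
\end{equation}

Fix $f=(p;a,x)$. Go down the relevant side of $y$, through faces $f_0,\dots,f_j$, from the face in which $y$ is wide to the face $(q;a,y)$. Then $w(b)/w(y)=r(f_0)\cdots r(f_j)$.

These faces are distinct in $\Delta$. Indeed, $f_1,\dots,f_j$ are different occurrences of $y$ as an odd edge, and a face has only one odd edge. The odd edge of $f_0$ has the other color. So \eqref{eq:product} gives $w(b)/w(y)\le\Lambda^2$, and
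\[
\log r(f)\ge 1-\frac1{r(f)}=\frac{w(y)}{w(b)}\ge\Lambda^{-2}.
\]
Summing over the $2N$ faces gives $2\log\Lambda\ge2N\Lambda^{-2}$.
\end{proof}

\begin{thm} \label{thm:bound}
If $\lambda^{2g-2+\frac23n}\le P$, then
\[
N\le 3P^6\log P\le \frac{P^9-1}{2}\le \frac{P^9-1}{2}\left(\frac{2\log P^9}{\log(2P^{-9}+1)}-1\right).
\]
\end{thm}

\begin{proof}
By the Euler--Poincar\'e formula there are at most $4g-4+n$ interior singularities. So $|\chi(S^\circ)|\le6g-6+2n$ and $\Lambda\le P^3$, which gives the first inequality. The second follows from $2\log u\le u-u^{-1}\le u-u^{-2}$ with $u=P^3$. Since $N\ge1$, we now have $P^9\ge3\ge2P^{-9}+1$, which gives the third.
\end{proof}

\section{Pseudo-Anosov flows} \label{sec:flow}

\begin{thm} \label{thm:flow}
Let $M$ have a veering triangulation with ladderpole curves $l=(l_i)$, and let $s=(s_i)$ be slopes with $|\langle s_i,l_i\rangle|\ge2$ for all $i$. Then $M(s)$ carries a transitive pseudo-Anosov flow. The cores $c_i$ of the filling solid tori are closed orbits, $c_i$ is $|\langle s_i,l_i\rangle|$-pronged, and the flow has no perfect fits relative to $\{c_i\}$.
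\end{thm}

We use \cite[Definition 1.1.10]{BM25}. A continuous flow on a closed $3$-manifold is \emph{pseudo-Anosov} if it has two transverse $2$-dimensional foliations, \emph{stable} and \emph{unstable}, with the following properties.
\begin{itemize}
\item The leaves meet along orbits. The only singularities are prong singularities, with at least three prongs, along finitely many closed orbits.
\item Nearby distinct orbits in a local stable leaf stay close and converge in forward time, and separate by a definite amount in backward time. The same holds for unstable leaves with time reversed.
\end{itemize}
A $2$-pronged orbit is a regular orbit. These flows admit Markov partitions \cite{Iak24}, as the definition in \cite{AT24} requires. A flow is \emph{transitive} if it has a dense orbit.

We need one standard fact (\cite[Proposition 4.1]{FM01}, \cite[Chapter 1]{BM25}). The orbit space $\cO$ of the lifted flow on the universal cover is a plane with two transverse singular foliations, and a stable leaf meets an unstable leaf of $\cO$ at most once. Let $\cC\subset\cO$ be the set of lifts of the $c_i$. The flow has \emph{no perfect fits relative to $\{c_i\}$} if $\cO$ contains no properly embedded copy of $[0,1]^2\setminus\{(1,1)\}$, foliated as a product, that misses $\cC$.

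The proof has three stages. We first realize Figure \ref{fig:tet} in all tetrahedra at once, with matching coordinates on shared faces. This gives a flow on $M$. We then fill the ends, and finally check the dynamics.

\subsection{Rectangles} \label{subsec:rect}

Give each edge $e$ an interval $I_e$ of length $1$, whose endpoints are labelled by the ends of $e$. For a path of edges we concatenate the intervals. In each tetrahedron, let $\tau\colon I_x\cup I_a\cup I_y\to I_b$ be the scaling by $\frac13$. All such maps are understood to respect the labels of the endpoints.

\begin{lemma} \label{lem:intervals}
There are homeomorphisms $\psi_f\colon I_{e'}\cup I_{e''}\to I_e$, one for each face $f=(e;e',e'')$, with difference quotients in $[\frac13,1]$, such that for every top face $f=(p;a,x)$
\begin{equation} \label{eq:psi}
\psi_{\sigma f}=\tau\circ\psi_f^{-1}\ \text{ on } I_p,\qquad\qquad \psi_{\sigma f}=\tau\ \text{ on } I_y .
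\end{equation}
\end{lemma}

\begin{proof}
The tuples $(\psi_f)$ with difference quotients in $[\frac13,1]$ form a compact convex set in the uniform norm. It contains the tuple of scalings by $\frac12$. The difference quotients of $\psi_f^{-1}$ lie in $[1,3]$, so the right-hand sides of \eqref{eq:psi} define a continuous map from this set to itself. Apply Schauder's fixed point theorem.
\end{proof}

From now on we treat the $\psi_f$ as inclusions. They are $1$-Lipschitz. By \eqref{eq:psi} they commute in each tetrahedron, with $I_x,I_a,I_y$ the three thirds of $I_b$. If $e$ is the bottom edge of a toggle, then $I_{e^-}$ is one of these thirds. So by Lemma \ref{lem:toggle}, \emph{the inclusions along a full turn of a ladderpole compose to a $\frac13$-Lipschitz map}.

Write $I_f$ for the interval of the wide edge of a face $f$, and put $I_t=I_b$ for a tetrahedron $t$. Along a dual path we have $I_{f_0}\subset I_{f_1}\subset\cdots$.

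\begin{lemma} \label{lem:contract}
There is $K$ such that along every dual path the inclusion $I_{f_0}\to I_{f_K}$ is $\frac13$-Lipschitz.
\end{lemma}

\begin{proof}
If the step $f_i\to f_{i+1}$ is anti-branching, then $I_{f_i}$ belongs to a narrow edge of $f_{i+1}$, so it is a third of $I_{f_{i+2}}$. It remains to treat a long run of branching steps.

A branching step replaces the narrow edges $x,a$ by $x,q$. It keeps their common vertex, and $a=q^-$ at that vertex. By $(*)$, one edge can be kept for only boundedly many steps. So in a long enough run both narrow edges make two full turns of their ladderpoles, and their intervals are contracted by $\frac19$. This outweighs the factor of at most $3$ lost by $\psi_{f_0}^{-1}$.
\end{proof}

Reversing the coorientation and exchanging the axes interchanges wide and tall edges. So the same construction gives unit intervals $J_e$ with $1$-Lipschitz inclusions into the intervals of tall edges. Write $J_f$ for the interval of the tall edge of $f$, and put $J_t=J_a$. Along a dual path we have $J_{f_0}\supset J_{f_1}\supset\cdots$, and Lemma \ref{lem:contract} holds for these inclusions too.

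Put $R_e=I_e\times J_e$, $R_f=I_f\times J_f$ and $R_t=I_t\times J_t$. The vertices of $t$ lie on the sides of $R_t$ as in Figure \ref{fig:tet}, and $R_t$ contains the rectangles of its faces and edges.

\subsection{Diagonals and the flow on $M$} \label{subsec:diag}

We want to draw each edge as a monotone arc across its rectangle, so that the edges of each face are disjoint. Straight diagonals might overlap, so we adjust them by averaging.

Suppose that each $I_e$ carries a probability measure $\mu_e$ with full support and no atoms. Given an end $O$ of $e$, regard $\mu_{e^-}$ as a measure on $I_e$ and put
\[
G_e(z)=\mu_{e^-}[O,z]-\mu_e[O,z].
\]
Call this end \emph{good} if $G_e>0$ on the interior of $I_e$.

\begin{lemma} \label{lem:good}
The measures can be chosen so that every end of every edge is good.
\end{lemma}

\begin{proof}
Start with Lebesgue measures. All the functions $G_e$ are nonnegative, because the inclusions are $1$-Lipschitz. Both ends of the bottom edge of a toggle are good.

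Now take any measures with all $G_e\ge0$. Write $e^+$ for the analogue of $e^-$ at the other end of $e$, and replace each $\mu_e$ by
\[
\mu'_e=\tfrac12\mu_e+\tfrac14(\mu_{e^-}+\mu_{e^+}).
\]
With $F_{e'}(z)=\mu_{e'}[O,z]$ for $z\in I_e$, the new function is
\[
G'_e=\tfrac12G_e+\tfrac14(F_{e^{--}}-F_{e^-})+\tfrac14(F_{e^{-+}}-F_{e^+}).
\]
The first bracket is $G_{e^-}$, extended by zero.

The second bracket is nonnegative. If the tetrahedron above $e$ is a toggle, then $I_{e^-}$ and $I_{e^+}$ are the first and last thirds of $I_e$, and $I_{e^{-+}}\subset I_{e^-}$. If it is a fan, label it so that $e^-=p$ and $e^+=q$. Then $e^{-+}=a=q^-$, taken at the end of $q$ nearer to $O$. So the bracket is $G_q$, extended by zero.

Thus $G'_e\ge\frac12G_e+\frac14G_{e^-}\ge0$. At an interior point of $I_e$ that is not interior to $I_{e^-}$, we have $G_e=1-F_e>0$ in any case. So the end $O$ of $e$ is now good if either it or the end $O$ of $e^-$ was good before. By Lemma \ref{lem:toggle}, finitely many repetitions make every end good.
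\end{proof}

Fix such measures, and let $\nu_e$ be Lebesgue measure on $J_e$. The \emph{diagonal}
\[
\gamma_e=\{(z,z')\in R_e:\mu_e[O,z]=\nu_e[O,z']\}
\]
is a strictly monotone arc, independent of the choice of end $O$.

The three diagonals of a face meet only at its vertices. For the odd edge this is clear from the positions of the rectangles. If $\gamma_e$ and $\gamma_{e^-}$ met at a point $(z,z')$ other than the apex $O$, then
\[
\mu_{e^-}[O,z]=\nu_{e^-}[O,z']\le\nu_e[O,z']=\mu_e[O,z],
\]
contrary to Lemma \ref{lem:good}. So the diagonals bound a triangle $Q_f\subset R_f$, which apart from its vertices lies in the interior of $R_f$.

In $R_t$, the two top triangles lie on opposite sides of $\gamma_a$, and the two bottom triangles lie on opposite sides of $\gamma_b$. Each pair therefore fills the same quadrilateral $Q_t$, bounded by the four side diagonals.

Choose a continuous function $\theta$ on $Q_t$ that is positive exactly in the interior and zero on the boundary. Realize $t$ as the lens $\{(z,u):z\in Q_t,\ 0\le u\le\theta(z)\}$ with its four vertices removed. Its upper surface is divided along $\gamma_a$ and its lower surface along $\gamma_b$. Glue the lenses by the identity maps of the triangles $Q_f$. The result is $M$.

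The segments $\{z\}\times[0,\theta(z)]$, oriented downwards, join up to form a $1$-dimensional foliation. To check this along an edge $e$, note that the tetrahedra above and below $e$ cover both sides of $\gamma_e$ in $R_e$, and the tetrahedra on each side of $e$ cover the corresponding side of $\gamma_e$. So near a point of $e$, the manifold is the product of an open subset of $R_e$ with an interval.

We call the leaves orbits. The horizontal and vertical lines in the rectangles sweep out two transverse $2$-dimensional foliations. Each orbit determines a bi-infinite dual path; where it passes through an edge, we follow either side of that edge.

\subsection{Filling the ends} \label{subsec:fill}

Fix an end with link $T$, and let $k=|\langle s_i,l_i\rangle|$. We first find a curve of slope $s_i$ transverse to the orbits.

In the universal cover of $T$, the ladders are parallel strips, and $s_i$ shifts them by $2k$ places. Choose one rung in each strip, invariantly under $s_i$. Move the vertical rungs far up their ladders and the horizontal rungs far down. By (L1), on each ladderpole we can then get from the horizontal rung to the vertical rung by steps $e\mapsto e^-$. Join the rungs in this way. By (L2), the resulting closed curve in $T$ passes from one side of each vertex to the other, so it is carried by the $1$-skeleton.

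Take a parallel copy of an edge of $T$ for each time the curve runs over it, and join the copies in order across each vertex. This gives an embedded multicurve in the class $s_i$. Keep an essential component $\alpha$, which has slope $s_i$. It crosses the downward cores of the ladders always with the same sign. So it runs over $k$ vertical rungs and $k$ horizontal rungs, and meets every ladder.

The corners of faces along $\alpha$, pulled slightly apart along the orbits, form an embedded annulus that is transverse to the orbits and runs out the end. Add a point $v$ at that end to get a disc $D$. Each corner is a sector between two monotone arcs, and consecutive sectors lie on opposite sides of their common edge. So $D$ has $k$ vertical and $k$ horizontal rays at $v$. They alternate, and cut a neighborhood of $v$ into $2k$ quadrants, each foliated as a product.

An orbit that starts far enough out the end stays there for any prescribed number of steps, and follows a path in $T$. By (L1) this path changes ladder at most once. After boundedly many steps it has therefore crossed every rung of some ladder, and so the orbit has met $D$. The same holds in backward time. Hence the first return map is defined near $v$, and extends to a local homeomorphism $h$ of $D$ that fixes $v$ and preserves both foliations.

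A neighborhood of the end is thus the suspension of $h$ near $v$, with the closed orbit through $v$ removed. Put that orbit back, and call it $c_i$. This is a Dehn filling with meridian disc $D$, so its slope is $s_i$. Doing this at every end gives an oriented $1$-dimensional foliation of $M(s)$, which we parametrize as a continuous flow. The two $2$-dimensional foliations extend, with $k\ge2$ prongs along $c_i$.

\subsection{Showing that the flow is pseudo-Anosov}

Choose finitely many compact local sections whose interiors meet every orbit. We take them to be the discs $D$ and small rectangles in the charts $R_f$. Measure horizontal and vertical lengths in them using the intervals $I_f$ and $J_f$. Changing the face used changes lengths by a bounded factor.

Near an orbit segment with dual path $f_0,\dots,f_m$, the holonomy is the product of the inclusion $I_{f_0}\to I_{f_m}$ and the inverse of the inclusion $J_{f_m}\to J_{f_0}$. The number $m$ grows at least linearly with time. Away from the cores this follows from compactness. Near a core it holds because return times to $D$ are bounded, and $D$ consists of finitely many sheets parallel to faces.

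By Lemma \ref{lem:contract} there are therefore constants $C>0$ and $\kappa<1$ with the following property. Holonomy for forward time $u$ multiplies horizontal lengths by at most $C\kappa^u$, and holonomy for backward time $u$ multiplies vertical lengths by at most $C\kappa^u$. For an arc through the center of a disc $D$, apply this to its two halves.

So a short horizontal arc stays short in forward time and shrinks to a point. In backward time it grows until it reaches a definite length. Its endpoints are then a definite distance apart, since for $k\ge2$ no arc doubles back around a core. The same holds for vertical arcs with time reversed. Hence the flow is pseudo-Anosov, with the horizontal leaves stable and the vertical leaves unstable.

The return map $h$ also has the usual local model. It is a product on each quadrant, and a power of it contracts the horizontal prongs and expands the vertical ones. Conjugating prong by prong therefore conjugates $h$ to the linear $k$-pronged map.

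\subsection{Showing transitivity and no perfect fits}

Lift $\Delta$ to the complement of the lifted cores in the universal cover of $M(s)$.

\begin{lemma} \label{lem:charts}
For each tetrahedron $t$, the projection along orbits from $Q_t$ to $\cO$ extends to a continuous map $\rho_t\colon I_t\times\Int J_t\to\cO$. This map sends $\vW$ and $\vE$ into $\cC$, and embeds horizontal and vertical segments in stable and unstable leaves. If $t$ and $t'$ share a face $f$, then $\rho_t=\rho_{t'}$ on the interior of $R_f$.
\end{lemma}

\begin{proof}
The complement of $Q_t$ in $R_t$ consists of one half of $R_e$ for each side edge $e$. Let $O$ be the end of $e$ at $\vN$ or $\vS$. Follow the ladderpole $e=e_0,e_1,\dots$ at $O$, where $e_j=e_{j+1}^-$. The intervals $J_{e_j}$ shrink to their common endpoint, since every full turn contracts them. So the parts over $I_e$ of the triangles between consecutive $e_j$ tile this half of $R_e$, apart from its horizontal side through $O$.

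Together with the top faces of $t$, these pieces form a surface transverse to the flow, and we project it to $\cO$. A neighborhood of $\vW$ or $\vE$ in this surface consists of finitely many corners of faces. By Section \ref{subsec:fill}, the projection extends continuously to these two vertices, with values in $\cC$.

For the last claim, the two maps agree on $Q_f$, and every horizontal or vertical segment across the interior of $R_f$ meets $Q_f$. Now use the fact that a stable and an unstable leaf meet at most once.
\end{proof}

\emph{Transitivity.} By Baire's theorem, it suffices to show that any two nonempty open invariant sets $U_1,U_2$ intersect. Regard them as subsets of $\cO$ invariant under the deck group.

Follow an orbit in $U_1\setminus\cC$ upwards. The intervals $I_t$ shrink to a point by Lemma \ref{lem:contract}. So we reach a tetrahedron $t_1$ such that $\rho_{t_1}$ maps a strip $\Int I_{t_1}\times B$ into $U_1$, with $B$ an open interval. Following an orbit in $U_2\setminus\cC$ downwards, we likewise reach $t_2$ such that $\rho_{t_2}$ maps a strip $A\times\Int J_{t_2}$ into $U_2$.

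The dual graph of $\Delta$ is connected, with two edges entering and two leaving each vertex, so it is strongly connected. After translating $t_2$, we may therefore assume that a dual path runs down from $t_2$ to $t_1$. Then $A\times B$ lies in every rectangle along this path, and in both strips. By Lemma \ref{lem:charts}, its image lies in $U_1\cap U_2$.

\emph{No perfect fits.} Suppose that $\Pi=[0,1]^2\setminus\{(1,1)\}$ is properly embedded in $\cO\setminus\cC$ and closed in $\cO$, with stable leaves horizontal. Follow the orbit $(\frac12,1)$ downwards. It crosses tetrahedra $t$ at a point $z\in\Int R_t$, and the intervals $J_t$ shrink to a point. Reflect the coordinates if necessary so that they match those of $\Pi$, and name the vertices accordingly. Choose $t$ so far down that the vertical segment below $z$ in $\Int R_t$ maps into $\Pi$.

As long as $z$ is lower than $\vW$ or $\vE$, it lies in the interior of the rectangle of the bottom face $\vW\vS\vE$. In that case replace $t$ by the tetrahedron below this face. The lower endpoint of $J_t$ does not move, and $J_t$ shrinks by Lemma \ref{lem:contract}, so the process stops. Now $z$ is at least as high as $\vE$.

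Consider the rectangle in $R_t$, possibly degenerate, with opposite corners $z$ and $\vE$. Its left side maps into $\Pi$. Its top side maps to a compact stable arc that leaves $(\frac12,1)$ towards the missing corner. The top side of $\Pi$ is a properly embedded ray with no singular points, so it contains this arc. Thus $\rho_t(\vE)$ lies on a stable leaf and an unstable leaf that already meet in $\Pi$. Hence $\rho_t(\vE)\in\Pi\cap\cC$, a contradiction. This completes the proof of Theorem \ref{thm:flow}. \qed

\section{Discussion and further questions} \label{sec:questions}

The proof of Lemma \ref{lem:product} bounds a product along one side of one edge by the product over all faces. This is wasteful, especially as the two sides of an edge have equal products. Can the argument be refined to give a bound of order $\Lambda\log\Lambda$? That would improve on the quadratic bound of \cite{Tsa23}.

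The flow in Section \ref{sec:flow} is transverse to the faces of $\Delta$ by construction, and its holonomy is Lipschitz and uniformly hyperbolic. Can the rectangles be used to produce a smooth flow on $M(s)$ directly, without the general smoothing theorem?

\end{document}
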